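\documentclass{llncs}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{amssymb,amsmath}

\newcommand{\paths}{\ensuremath{\mathcal{P}_{st}}}
\newcommand{\listpaths}{\ensuremath{\mathtt{list\_paths}_{s,t}}}
\newcommand{\listcycles}{\ensuremath{\mathtt{list\_cycles}}}
\newtheorem{fact}{Fact}
\begin{document}

\title{A Simple Amortized $O(|V|\log|V|)$-Delay Algorithm for Listing
  Chordless Cycles and Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
  Ferreira, Grossi, Rizzi, Sacomoto and Sagot showed that the $C$
  chordless cycles of an undirected graph $G=(V,E)$ can be listed in
  $\tilde{O}(|E|+|V|\cdot C)$ time, and its $P$ chordless $st$-paths in
  $\tilde{O}(|E|+|V|\cdot P)$ time. Their proof combines a dynamic
  connectivity structure with an amortization over the degrees along
  each path. We give a short proof that needs neither, and whose only
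  subroutine is depth-first search. Each recursive call either outputs
  a solution or has at least two children, so the analysis amounts to
  counting the nodes of a tree. The algorithm is deterministic, and the
  factor hidden in $\tilde{O}$ is a single logarithm.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A cycle or a path of an undirected graph is \emph{chordless}, or
\emph{induced}, if the graph has no further edge between two of its
vertices. Chordless cycles are the obstructions that define chordal
graphs, and they are central to the theory of perfect
graphs~\cite{CRST06}. The problem of listing them is a natural companion
of the classical problem of listing all cycles~\cite{RT75,BFG13}.

Let $G$ have $n$ vertices, $m$ edges, $C$ chordless cycles, and $P$
chordless paths between two given vertices $s$ and $t$. We list the
cycles in $O((m+nC)\log n)$ time and the paths in $O((m+nP)\log n)$ time.
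This proves both bounds of Ferreira et al.~\cite{FGRSS14}, which are
$\tilde{O}(m+nC)$ and $\tilde{O}(m+nP)$, where $\tilde{O}$ hides factors
polylogarithmic in $n$.

The earlier algorithms, by Uno and Satoh~\cite{US14} with $O(m)$ time per
solution and by Ferreira et al., extend a path one vertex at a time. Their
recursion trees can therefore contain long chains of unary nodes. Paying
for these chains is the delicate part of~\cite{FGRSS14}. It takes a bound
on the sum of the ``reduced degrees'' along a path, distance labels passed
from call to call, and a connectivity structure with polylogarithmic time
per edge update~\cite{KKM13}.

Our recursion has no unary nodes, because the cut vertices between $s$ and
$t$ show at once where the solutions diverge. We can then afford
$O(n\log n)$ time for each vertex removal, and an elementary
divide-and-conquer scheme achieves this.

Several ingredients are borrowed. Branching on the neighbours of a vertex
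is from~\cite{US14}, and the cleanup loop that finds the useful neighbours
is from~\cite{FGRSS14}. Birmel\'e et al.~\cite{BFG13} used cut vertices to
list ordinary $st$-paths. Sparse certificates for vertex connectivity are
studied in~\cite{NI92,CKT93}, and merging them in a tree is the
sparsification technique of Eppstein, Galil, Italiano and
Nissenzweig~\cite{EGIN97}. Our contribution is the choice of the branching
vertex and the short argument that results from it. We prove everything we
use, apart from standard properties of depth-first search
(DFS)~\cite{Tar72}.

\section{Preliminaries}
\label{sec:preliminaries}

The input $G=(V,E)$ is simple and undirected, with $n\ge2$. As
in~\cite{FGRSS14}, we take it to be connected; otherwise we treat each
component separately, at an extra cost of $O(n+m)$. We write
$\Gamma\setminus X$ for a graph $\Gamma$ with the vertices or edges in $X$
deleted. For distinct vertices $s$ and $t$, let $\paths(\Gamma)$ be the
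set of chordless $st$-paths of $\Gamma$. Paths are read from $s$ to $t$.
A shortest path is chordless, so $\paths(\Gamma)\neq\emptyset$ whenever
$s$ and $t$ are connected in $\Gamma$.

Each vertex and each edge of $G$ carries a bit, initially \emph{on}. The
\emph{current graph} $\Gamma$ consists of the vertices that are on,
together with the edges between them that are on. A \emph{switch} flips
one bit. We sort the adjacency lists of $G$ once, by bucket sort, so that
adjacency in $\Gamma$ can be tested in $O(\log n)$ time by binary search.

Suppose that $s$ and $t$ are connected in $\Gamma$. A vertex is
\emph{forced} if it lies on every $st$-path of $\Gamma$. The forced
vertices appear in the same order on all these paths. Indeed, suppose that
$x$ precedes $y$ on one path and follows $y$ on another. Then the first
path up to $x$ and the second from $x$ connect $s$ to $t$ without $y$. We
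denote the forced vertices, in this order, by $s=c_0,c_1,\dots,c_r=t$.

One DFS from $s$ finds them in linear time~\cite{Tar72}. An inner vertex
$x$ of the tree path from $s$ to $t$ is forced exactly when no back edge
leads to a proper ancestor of $x$ from the subtree of the next vertex on
that path.

\section{Our Approach and Key Ideas}
\label{sec:approach}

Searching $\Gamma$ may take $\Theta(m)$ time, so we search instead a
subgraph with at most $2n$ edges that has the same cut vertices. We first
show how to maintain this subgraph, and then how to use it for cycles and
for paths.

\subsection{Certificates for cut vertices}
\label{sub:certificates}

Let $F\subseteq E$. We call $H\subseteq F$ a \emph{certificate} of $F$ if
$(V,H)\setminus X$ and $(V,F)\setminus X$ have the same components for
every $X\subseteq V$ with $|X|\le1$. Equivalently, for every such $X$, the
ends of each edge of $F$ that avoids $X$ are joined by a path of $H$ that
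avoids $X$. The two forms of the definition give the two parts of the
following fact.

\begin{fact}
  \label{fact:compose}
  A certificate of a certificate of $F$ is a certificate of $F$. If $H_i$
  is a certificate of $F_i$ for each $i$, then $\bigcup_i H_i$ is a
  certificate of $\bigcup_i F_i$.
\end{fact}

The next lemma is folklore.

\begin{lemma}
  \label{lem:dfs}
  If the edges of $F$ touch $k$ vertices, then a certificate of $F$ with
  at most $2k$ edges can be found in $O(|F|+1)$ time.
\end{lemma}
\begin{proof}
  Keep the edges of a DFS forest of $F$. For each vertex that has back
  edges to its ancestors, keep also the one that reaches highest. Consider
  a discarded edge $ya$, where $a$ is an ancestor of $y$. We kept an edge
  $yb$ with $b$ above $a$. This edge and the tree path from $b$ to $y$
  form a cycle of kept edges through $y$ and $a$. Hence $y$ and $a$ remain
  connected when any third vertex is deleted.

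  To keep the time independent of $n$, we reuse the same arrays indexed by
  $V$ in all searches, and clear only the entries touched. \qed
\end{proof}

\subsection{Maintaining a certificate}
\label{sub:maintain}

The following is the sparsification scheme of~\cite{EGIN97}, with its cost
counted for a change to all the edges at one vertex.

\begin{lemma}
  \label{lem:maintain}
  After $O(m\log n)$ preprocessing time, we can maintain a certificate $H$
  of the edge set of $\Gamma$, with $|H|\le 2n$, in $O(n\log n)$ time per
  switch.
\end{lemma}
\begin{proof}
  Let $V=\{1,\dots,n\}$, and let $N<2n$ be the least power of two with
  $N\ge n$. Place each edge $xy$ of $G$, with $x<y$, in cell $(x,y)$ of an
  $N\times N$ grid. Cut the grid recursively into four equal squares, down
  to single cells, and discard the squares that hold no edge of $G$. This
  gives a tree with $1+\log_2N$ levels.

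  Each square $Q$ stores a list $H_Q$. A cell stores its edge if that edge
  is in $\Gamma$, and nothing otherwise. A larger square stores the result
  of Lemma~\ref{lem:dfs} on the union of the lists of its children. By
  Fact~\ref{fact:compose} and induction, $H_Q$ is a certificate of the
  edges of $\Gamma$ in $Q$. We take $H$ to be the list of the root.

  The squares of one level hold disjoint nonempty sets of edges of $G$.
  Distributing the edges downwards and computing the lists upwards
  therefore takes $O(m)$ time per level.

  A square of side $k$ involves at most $2k$ vertices. So its list has at
  most $4k$ edges, and can be recomputed from the lists of its children in
  $O(k)$ time. A switch affects only edges incident to a single vertex
  $v$, and these lie in row $v$ or column $v$. We descend from the root
  into the squares that meet this row or column, and recompute their lists
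  on the way back. At most $2N/k$ of them have side $k$, so each level
  costs $O(n)$. \qed
\end{proof}

From now on $H$ is this certificate, viewed as a spanning subgraph of
$\Gamma$ and updated after every switch. By the definition of a
certificate, $s$ and $t$ are connected in $H$ exactly when they are
connected in $\Gamma$, and the two graphs then have the same forced
vertices. Thus an $st$-path of $\Gamma$, if there is one, and the sequence
$c_0,\dots,c_r$ can be found in $O(n)$ time. We always test adjacency in
$\Gamma$, since $H$ may omit chords.

\subsection{From chordless cycles to chordless $st$-paths}
\label{sub:cycles}

We use the reduction of~\cite{US14}. If $st$ is an edge of $\Gamma$, then
the chordless cycles of $\Gamma$ that contain both $s$ and $t$ are exactly
the paths of $\paths(\Gamma\setminus st)$, each closed by the edge $st$.
We will apply this only to edges that lie on a cycle, so that every
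application produces output. The certificate supplies such edges.

\begin{lemma}
  \label{lem:cycle}
  A vertex $s$ lies on a cycle of $\Gamma$ if and only if it lies on a
  cycle of $H$.
\end{lemma}
\begin{proof}
  One direction holds because $H\subseteq\Gamma$. For the other, let $s$
  have two $\Gamma$-neighbours in one component $K$ of
  $\Gamma\setminus s$. Then $K$ is also the vertex set of a component of
  $H\setminus s$. As $s$ reaches $K$ in $\Gamma$, it does so in $H$, and
  so it has an $H$-neighbour $x\in K$. As $s$ still reaches $K$ in
  $\Gamma\setminus x$, it does so in $H\setminus x$, and so it has a
  second $H$-neighbour in $K$. A path between these two neighbours in
  $H\setminus s$ closes a cycle through $s$. \qed
\end{proof}

\subsection{Cleanup of a forced vertex}
\label{sub:cleanup}

Let $s$ and $t$ be connected in $\Gamma$. We show that the forced vertices
either form the only solution, or point to a place where the solutions
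diverge.

\begin{lemma}
  \label{lem:leaf}
  If $c_ic_{i+1}$ is an edge of $\Gamma$ for every $i<r$, then
  $c_0c_1\dots c_r$ is the only chordless $st$-path of $\Gamma$.
\end{lemma}
\begin{proof}
  A chordless $st$-path exists. It contains every $c_i$, and hence, having
  no chord, every edge $c_ic_{i+1}$. \qed
\end{proof}

Otherwise, choose $u=c_i$ that is not adjacent to $c_{i+1}$. The
\emph{cleanup} of $u$ starts with $S=\emptyset$ and repeats the following
step as long as $s$ and $t$ are connected. Take any $st$-path $\pi$, let
$v$ be its last vertex adjacent to $u$, add $v$ to $S$, and delete $v$. In
the next lemma, $\Gamma$ is the graph before the cleanup.

\begin{lemma}
  \label{lem:branch}
  The cleanup of $u$ produces a set $S$ with $|S|\ge2$. The sets
  $\paths(\Gamma_v)$ for $v\in S$, where
  $\Gamma_v=\Gamma\setminus(S\setminus\{v\})$, are nonempty and partition
  $\paths(\Gamma)$.
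\end{lemma}
\begin{proof}
  Consider one step. Its path $\pi$ is an $st$-path of $\Gamma$, so it
  passes through $u\neq t$. Hence $v$ exists and comes after $u$. Let
  $\pi_v$ be the $st$-path obtained from $\pi$ by replacing the part
  between $u$ and $v$ with the edge $uv$. On $\pi_v$, the only neighbour
  of $u$ that comes after $u$ is $v$.

  The vertex $v$ is not forced. Otherwise, as it directly follows $c_i$ on
  $\pi_v$, it would be $c_{i+1}$, which is not adjacent to $u$. In
  particular $v\notin\{s,t\}$, and the first deletion leaves $s$ and $t$
  connected. Thus $|S|\ge2$.

  Moreover, $v$ cannot precede $u$ on any $st$-path of $\Gamma$. Otherwise
  that path up to $v$, followed by $\pi_v$ from $v$, would connect $s$ to
  $t$ without $u$. So, on every $st$-path of $\Gamma$, the vertices of $S$
  that occur are neighbours of $u$ that come after $u$. This has two
  consequences.

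  First, $\pi_v$ meets $S$ only in $v$. It is therefore a path of
  $\Gamma_v$, and $\paths(\Gamma_v)\ne\emptyset$. Second, a chordless
  $st$-path of $\Gamma$ contains at most one vertex of $S$. It also
  contains at least one, because $\Gamma\setminus S$ has no $st$-path.
  Since $\Gamma_v$ is an induced subgraph of $\Gamma$, the set
  $\paths(\Gamma_v)$ consists of the paths of $\paths(\Gamma)$ for which
  this vertex is $v$. \qed
\end{proof}

\section{Listing Algorithm}
\label{sec:algorithm}

Algorithm~\ref{alg:paths} lists $\paths(\Gamma)$, provided that $s$ and
$t$ are connected in $\Gamma$. The endvertices never change, and a call
receives nothing from its parent except the current graph.
Algorithm~\ref{alg:cycles} lists the chordless cycles. Both start with
$\Gamma=G$.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{$\listpaths()$}\label{alg:paths}
find the forced vertices $c_0,\dots,c_r$ by a DFS of $H$\;
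\eIf{$c_ic_{i+1}$ is an edge of $\Gamma$ for every $i<r$}{
  output $c_0c_1\dots c_r$\;
}{
  $u:=$ a vertex $c_i$ not adjacent to $c_{i+1}$ in $\Gamma$;\quad
  $S:=\emptyset$\;
  \While{$H$ has an $st$-path $\pi$}{
    $v:=$ the last vertex of $\pi$ adjacent to $u$ in $\Gamma$\;
    add $v$ to $S$ and switch $v$ off\;
  }
  \ForEach{$v\in S$}{
    switch $v$ on;\quad $\listpaths()$;\quad switch $v$ off\;
  }
  switch on every vertex of $S$\;
}
\end{algorithm}

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{$\listcycles()$}\label{alg:cycles}
\While{$H$ has a cycle}{
  $s:=$ a vertex of that cycle;\quad $T:=\emptyset$\;
  \While{$H$ has a cycle through $s$}{
    $t:=$ a neighbour of $s$ along that cycle\;
    switch the edge $st$ off\;
    run $\listpaths()$, closing each output path with the edge $st$\;
    switch the edge $st$ on\;
    add $t$ to $T$ and switch $t$ off\;
  }
  switch on every vertex of $T$, and switch $s$ off\;
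}
\end{algorithm}

As an example, take the graph with edges $sa$, $ab$, $ac$, $ad$, $bc$,
$ct$, $de$, $et$. Its forced vertices are $s,a,t$, so
Algorithm~\ref{alg:paths} chooses $u=a$. If the cleanup finds the paths
$sabct$ and $sadet$, it selects $c$ and then $d$. With $d$ off, the forced
vertices form the path $sact$. With $c$ off, they form the path $sadet$.
Both recursive calls output their path immediately.

\begin{theorem}
  \label{the:correctness}
  Algorithm~\ref{alg:paths} outputs each chordless $st$-path of $\Gamma$
  exactly once, and Algorithm~\ref{alg:cycles} outputs each chordless
  cycle of $G$ exactly once. Neither outputs anything else.
\end{theorem}
\begin{proof}
  For Algorithm~\ref{alg:paths} we use induction on the number of vertices
  of $\Gamma$, showing also that each call leaves $\Gamma$ as it found it.
  The first branch is correct by Lemma~\ref{lem:leaf}. In the second, the
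  recursive calls are made on the graphs $\Gamma_v$ of
  Lemma~\ref{lem:branch}. These are smaller than $\Gamma$, each has an
  $st$-path, and their solutions partition $\paths(\Gamma)$. The last
  line restores $\Gamma$.

  In Algorithm~\ref{alg:cycles}, call an iteration of the inner loop a
  \emph{round}. At the start of a round, $\Gamma$ is an induced subgraph
  of $G$ and the edge $st$ lies on one of its cycles. So $s$ and $t$ are
  connected in $\Gamma\setminus st$. The round lists the chordless cycles
  of $\Gamma$ that contain $s$ and $t$, of which there is at least one,
  and then deletes $t$. This destroys exactly those chordless cycles
  through $s$ that it has just listed. By Lemma~\ref{lem:cycle}, the
  rounds continue until no cycle through $s$ is left.

  Hence one iteration of the outer loop lists each chordless cycle of
  $\Gamma$ through $s$ once, and its net effect on $\Gamma$ is to delete
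  $s$. By Lemma~\ref{lem:cycle} again, the algorithm stops only when
  $\Gamma$ has no cycle. \qed
\end{proof}

\begin{theorem}
  \label{the:complexity}
  The $P$ chordless $st$-paths of $G$ can be listed deterministically in
  $O((m+nP)\log n)$ time, and its $C$ chordless cycles in
  $O((m+nC)\log n)$ time.
\end{theorem}

\section{Amortized Analysis}
\label{sec:analysis}

It remains to prove Theorem~\ref{the:complexity}. The preprocessing takes
$O(m\log n)$ time and is done once.

Consider a run of Algorithm~\ref{alg:paths} that outputs $p$ paths. Its
recursion tree has $p$ leaves. By Lemma~\ref{lem:branch}, every other node
has at least two children, so there are fewer than $2p$ nodes. A call with
$k$ children makes $O(k+1)$ searches of $H$, at most $(k+1)n$ adjacency
tests, and $4k$ switches. By Lemma~\ref{lem:maintain} it takes
$O((k+1)\,n\log n)$ time, not counting its recursive calls. The sum of
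$k+1$ over all nodes is less than $4p$, so the run takes $O(p\,n\log n)$
time. With $p=P$, this is the bound for paths.

In Algorithm~\ref{alg:cycles}, the runs of Algorithm~\ref{alg:paths}
therefore take $O(C\,n\log n)$ time in total. Each round outputs a cycle,
and each outer iteration contains a round, so there are at most $C$ of
each. The remaining work thus consists of $O(C)$ switches and $O(C+1)$
searches for a cycle in $H$. Each search takes $O(n)$ time: to find a cycle
through $s$, we look for two $H$-neighbours of $s$ in one component of
$H\setminus s$. This completes the proof of
Theorem~\ref{the:complexity}. \qed

\begin{remark}
  A coarser grid removes the logarithm from the additive term. The bounds
  become $O(m+nP\lambda)$ and $O(m+nC\lambda)$, where
  $\lambda=\log(2+m/n)$.

  Put $b=\lceil n^2/m\rceil$. Split $V$ greedily into groups, closing a
  group as soon as it has $b$ vertices or total degree at least $n$. Each
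  group has total degree below $2n$, and there are at most $3m/n+1$ groups.
  Pad their number to a power of two $g=O(m/n)$, so that $gb=O(n)$. In
  Lemma~\ref{lem:maintain}, index the rows and columns by groups, and let a
  cell store all its edges that are in $\Gamma$.

  Any row or column holds $O(n)$ edges, so the two lowest levels take
  $O(n)$ time per switch, and they take $O(m)$ time to build. A square of
  side $k\ge2$ stores $O(kb)$ edges. So a level of side $k\ge4$ takes
  $O(gb)=O(n)$ time per switch and $O(g^2b/k)=O(m/k)$ time to build. There
  are $O(\lambda)$ levels, and the total building time is $O(m)$.

  Finally, each batch of adjacency tests in Algorithm~\ref{alg:paths} needs
  at most one binary search in each adjacency list (to test $v$ against
  $u$, search the list of $v$). By concavity it costs
  $O(\sum_{v}(1+\log\deg v))=O(n\lambda)$.
\end{remark}

\begin{thebibliography}{10}

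\bibitem{BFG13}
Birmel\'e, E., Ferreira, R., Grossi, R., Marino, A., Pisanti, N., Rizzi,
R., Sacomoto, G.: Optimal listing of cycles and $st$-paths in undirected
graphs. In: SODA 2013, pp. 1884--1896 (2013)

\bibitem{CKT93}
Cheriyan, J., Kao, M.-Y., Thurimella, R.: Scan-first search and sparse
certificates: an improved parallel algorithm for $k$-vertex connectivity.
SIAM J. Comput. 22(1), 157--174 (1993)

\bibitem{CRST06}
Chudnovsky, M., Robertson, N., Seymour, P., Thomas, R.: The strong perfect
graph theorem. Ann. of Math. 164(1), 51--229 (2006)

\bibitem{EGIN97}
Eppstein, D., Galil, Z., Italiano, G.F., Nissenzweig, A.:
Sparsification---a technique for speeding up dynamic graph algorithms.
J. ACM 44(5), 669--696 (1997)

\bibitem{FGRSS14}
Ferreira, R., Grossi, R., Rizzi, R., Sacomoto, G., Sagot, M.-F.: Amortized
$\tilde{O}(|V|)$-delay algorithm for listing chordless cycles in undirected
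graphs. In: ESA 2014. LNCS, vol. 8737, pp. 418--429 (2014). arXiv:1408.1265

\bibitem{KKM13}
Kapron, B.M., King, V., Mountjoy, B.: Dynamic graph connectivity in
polylogarithmic worst case time. In: SODA 2013, pp. 1131--1142 (2013)

\bibitem{NI92}
Nagamochi, H., Ibaraki, T.: A linear-time algorithm for finding a sparse
$k$-connected spanning subgraph of a $k$-connected graph. Algorithmica 7,
583--596 (1992)

\bibitem{RT75}
Read, R.C., Tarjan, R.E.: Bounds on backtrack algorithms for listing
cycles, paths, and spanning trees. Networks 5(3), 237--252 (1975)

\bibitem{Tar72}
Tarjan, R.E.: Depth-first search and linear graph algorithms. SIAM J.
Comput. 1(2), 146--160 (1972)

\bibitem{US14}
Uno, T., Satoh, H.: An efficient algorithm for enumerating chordless cycles
and chordless paths. arXiv:1404.7610 (2014). First reported by Uno in 2003

\end{thebibliography}

\end{document}
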